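# A short proof that there are no phantom Cuntz–Krieger algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arklint, Bentmann and Katsura characterized the purely infinite Cuntz–Krieger algebras whose primitive ideal space is an accordion space. Bentmann extended the characterization to all finite primitive ideal spaces. Both proofs use ideal-related KK-theory and Kirchberg's classification of non-simple purely infinite algebras. We give a short proof of the general result that uses neither. Its two substantial inputs are the Kirchberg–Phillips theorem and the Weyl–von Neumann theorem for a simple purely infinite ideal.

## 1. Introduction

Consider the following condition on a C\*-algebra $D$:

$(*)$ $D$ belongs to the bootstrap class, $K_*(D)$ is finitely generated, $K_1(D)$ is free, and $\operatorname{rank}K_1(D)=\operatorname{rank}K_0(D)$.

**Theorem.** *Let $A$ be a C\*-algebra with finite primitive ideal space. Then $A$ is a purely infinite Cuntz–Krieger algebra if and only if*

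1. *$A$ is unital, purely infinite, nuclear, separable and of real rank zero, and*
2. *every simple subquotient of $A$ satisfies $(*)$.*

Accordion spaces are finite, so this contains the main theorem of Arklint, Bentmann and Katsura [ABK1, Theorem 1.1]. In the terminology of [Ar], it says that phantom Cuntz–Krieger algebras do not exist.

### Previous proofs

The proof for accordion spaces in [ABK1] first reduces filtered K-theory to a smaller invariant. It then uses a range theorem for that invariant [ABK2], a universal coefficient theorem for ideal-related KK-theory, and Kirchberg's non-simple classification theorem [Ki]. Other special cases were proved in [EKTW] (one nontrivial ideal), [ARR] (at most four primitive ideals) and [Be1] (intermediate cancellation).

The general theorem is due to Bentmann [Be2], whose proof is the simplest I know of. He argues by induction, splitting off a simple quotient. Besides the simple case, which rests on the Kirchberg–Phillips theorem, he uses:

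- the triangulated category $\mathfrak{KK}(X)$ of Meyer and Nest, with its adjunctions and admissible extensions;
- Cuntz's computation of $\operatorname{Ext}$ between Cuntz–Krieger algebras, and of the class of a block triangular matrix [Cu2];
- Kirchberg's classification of non-simple $\mathcal O_\infty$-absorbing algebras [Ki];
- the Arklint–Ruiz theorem that a unital algebra stably isomorphic to a Cuntz–Krieger algebra is itself one [AR].

### What is new

The statement is not new. The contribution is a proof that needs none of these four ingredients and no filtered K-theory.

We split off a simple *ideal* $I$ instead of a simple quotient. By induction $A/I$ is a graph algebra, so the extension is a Cuntz–Krieger family in the corona algebra of $I$. Lifting this family leaves one index in $K_0(I)$ at each vertex. Any list of indices can be produced by adding vertices and edges to the graph. Because $I$ is simple, the ordinary Weyl–von Neumann theorem applies, and it shows that the indices determine the extension. We obtain a unital isomorphism directly, without computing any KK- or Ext-group.

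Several ideas are borrowed. The index goes back to the computation of $\operatorname{Ext}$ in [CK, §5] and [Cu2]. Realizing extension data by a positive off-diagonal block appears in [Cu2], [EKTW] and [Be2]. The use of absorption to classify extensions of Kirchberg algebras is due to Rørdam [Rø]. Lemma 1 is known (compare [EKTW, Proposition 3.9]), and we include a short proof.

## 2. Quoted results

### Purely infinite algebras and real rank zero

Pure infiniteness passes to ideals and quotients [KR]. Real rank zero passes to quotients, hereditary subalgebras and matrix algebras. An algebra of real rank zero has an approximate unit of projections, and projections lift from its quotients [BP].

A *Kirchberg algebra* is a separable, nuclear, simple, purely infinite C\*-algebra. It has real rank zero and is either unital or stable [Zh]. Each of its nonzero hereditary subalgebras contains an infinite projection. Two nonzero projections in matrix algebras over it are Murray–von Neumann equivalent if they have the same $K_0$-class [Cu1].

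**Kirchberg–Phillips theorem** ([Ph]; see also [Ga2, Theorem D]). *Let $D,D'$ be Kirchberg algebras in the bootstrap class, and let $\alpha\colon K_*(D)\to K_*(D')$ be an isomorphism. Suppose that both algebras are stable, or that both are unital and $\alpha[1]=[1]$. Then $\alpha$ is induced by an isomorphism $D\to D'$.*

### Extensions

See [Bl, §15] for this material. Let $I$ be stable, with multiplier algebra $\mathcal M$ and quotient map $\pi\colon\mathcal M\to\mathcal Q=\mathcal M/I$. A unital extension $0\to I\to A\to B\to0$ has a unital Busby map $\tau\colon B\to\mathcal Q$, and
$$A\cong\{(m,b)\in\mathcal M\oplus B:\pi(m)=\tau(b)\}.$$
Write $\tau\sim\tau'$ if $\tau'=\operatorname{Ad}\pi(U)\circ\tau$ for a unitary $U\in\mathcal M$. In that case $(m,b)\mapsto(UmU^*,b)$ is an isomorphism of the two extension algebras.

Fix isometries $V_1,V_2\in\mathcal M$ with $V_1V_1^*+V_2V_2^*=1$, and put $a\oplus b=V_1aV_1^*+V_2bV_2^*$. This operation induces addition on $K_0(I)$. It also defines a sum of Busby maps, which is commutative and associative up to $\sim$. Call a Busby map *trivial* if it equals $\pi\circ\rho$ for a unital homomorphism $\rho\colon B\to\mathcal M$.

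**Absorption theorem** (Kirchberg; see [EK, Theorem 6]). *Let $I$ be a stable Kirchberg algebra, and let $B$ be separable, unital and nuclear. If $\tau\colon B\to\mathcal Q$ is unital and injective and $\theta\colon B\to\mathcal Q$ is trivial, then $\tau\oplus\theta\sim\tau$.*

The hypothesis in [EK] is that the extension is purely large, which is immediate here. For $0\ne c\in\mathcal M$, the hereditary subalgebra $\overline{cIc^*}$ contains an infinite projection. It therefore contains a copy of the compact operators, which is stable and full in $I$. We use only this unital statement, which is unaffected by the correction in [Ga1].

### Graph algebras

All graphs $E=(E^0,E^1,r,s)$ below are finite and have no sinks. For a family of projections $(P_v)_{v\in E^0}$, write
$$\widehat P_v=\operatorname{diag}\big(P_{r(e)}\big)_{s(e)=v}.$$
The algebra $C^*(E)$ is universal for projections $p_v$ and elements $s_e$ satisfying the Cuntz–Krieger relations. In terms of the rows $\mathbf s_v=(s_e)_{s(e)=v}$, these relations read
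$$\sum_v p_v=1,\qquad \mathbf s_v\mathbf s_v^*=p_v,\qquad \mathbf s_v^*\mathbf s_v=\widehat p_v. \tag{CK}$$
The Cuntz–Krieger algebras are the algebras $C^*(E)$ for which $E$ also has no sources.

A set $H\subseteq E^0$ is *hereditary* if no edge leaves it. It is *saturated* if it contains each vertex all of whose outgoing edges end in $H$. Let $I_H$ be the ideal generated by the $p_v$ with $v\in H$, and let $E|_H$ be the subgraph induced on $H$. Condition (K) says that no vertex is the base of exactly one first-return path. We use three standard facts.

**(G1)** [BPRS, §4] Let $H$ be hereditary and saturated. Then
$$I_H=\overline{\operatorname{span}}\{s_\mu s_\nu^*:\mu,\nu\text{ paths},\ r(\mu)=r(\nu)\in H\}.$$
Canonically, $C^*(E|_H)$ is a full corner of $I_H$, and $C^*(E)/I_H=C^*(E|_{E^0\setminus H})$. Under Condition (K), $H\mapsto I_H$ is an order isomorphism from the hereditary saturated sets onto the ideals.

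**(G2)** [Cu2; Ra, Chapter 7] The algebra $C^*(E)$ is separable, nuclear and in the bootstrap class. If $E$ has adjacency matrix $1+N$, then $K_0(C^*(E))=\operatorname{coker}N^t$ and $K_1(C^*(E))=\ker N^t$. The class $[p_v]$ corresponds to the $v$-th basis vector. In particular $C^*(E)$ satisfies $(*)$.

**(G3)** If $E$ is nonempty, strongly connected and satisfies (K), then $C^*(E)$ is simple and purely infinite [BPRS, §5]. If $C^*(E)$ is purely infinite, then it has real rank zero and $E$ satisfies (K) [HS].

Call a graph *good* if every vertex carries at least two loops of length one. A good graph has no sinks or sources and satisfies (K), and every set of its vertices is saturated. We count the empty graph as good, with algebra $0$.

## 3. The simple building block

**Lemma 1.** *Let $D$ satisfy $(*)$ and let $u\in K_0(D)$. There are a nonempty, strongly connected good graph $F$ and an isomorphism $K_*(C^*(F))\cong K_*(D)$ sending $[1]$ to $u$. Moreover, every element of $K_0(C^*(F))$ is a combination of the $[p_w]$ with strictly positive integer coefficients.*

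*Proof.* Take generators $g_1,\dots,g_{n-2}$ of $K_0(D)$, and append
$$g_{n-1}=2u-(g_1+\dots+g_{n-2}),\qquad g_n=-u.$$
The resulting surjection $\mathbb Z^n\to K_0(D)$ sends $(1,\dots,1)$ to $u$, and its kernel $L$ contains $c=(1,\dots,1,2)$.

The vectors in $L$ with first coordinate zero form a subgroup of $\mathbb Z^{n-1}$. So they are generated by $n-1$ vectors $l_2,\dots,l_n$, some possibly zero. For any $k$, the vectors
$$c,\quad l_2+kc,\quad\dots,\quad l_n+kc$$
generate $L$. Choose $k$ so large that all their entries are strictly positive. Let $N$ be the matrix with these rows, and let $F$ have adjacency matrix $1+N$.

Then $F$ is good and strongly connected. By (G2), $K_0(C^*(F))=\mathbb Z^n/L\cong K_0(D)$ with $[1]\mapsto u$. The two $K_1$-groups are free of the same rank, hence isomorphic. The last assertion follows by adding multiples of $c$. ∎

## 4. The index of an extension

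In this section $E$ is a good graph and $I$ is a stable Kirchberg algebra, with $\mathcal M,\mathcal Q,\pi$ as above.

Let $\tau\colon C^*(E)\to\mathcal Q$ be a unital homomorphism. Its *support* is the nonempty set
$$W=\{v\in E^0:\tau(p_v)\neq0\}.$$
By (CK) the complement of $W$ is hereditary, and by (G1)
$$\ker\tau=I_{E^0\setminus W}. \tag{1}$$

A *lift* of $\tau$ consists of projections $P_v\in\mathcal M$ lifting $\tau(p_v)$ and row partial isometries $S_v$ over $\mathcal M$ lifting $\tau(\mathbf s_v)$, for $v\in E^0$, such that
$$\sum_vP_v=1,\qquad S_vS_v^*\le P_v,\qquad S_v^*S_v\le\widehat P_v,\qquad P_v=0\ \text{ for }v\notin W.$$
For $v\notin W$, all of $P_v$, $\widehat P_v$ and $S_v$ vanish. For $v\in W$, the two *defects* $P_v-S_vS_v^*$ and $\widehat P_v-S_v^*S_v$ are projections over $I$. Define the *index*
$$d_v=[P_v-S_vS_v^*]-[\widehat P_v-S_v^*S_v]\in K_0(I).$$

We say that $\tau$ has *type* $(W,d)$ if it has support $W$ and some lift with indices $d=(d_v)_{v\in W}$. The vector $d$ may depend on the lift, and this will not matter. Applying $\oplus$ entrywise to lifts gives:
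$$\text{if $\tau,\tau'$ have types $(W,d),(W,d')$, then $\tau\oplus\tau'$ has type $(W,d+d')$.} \tag{2}$$

**Lemma 2 (lifts exist).** *If $0\to I\to A\to C^*(E)\to0$ is a unital extension and $A$ has real rank zero, then its Busby map $\tau$ has a lift.*

*Proof.* The algebra $C=\pi^{-1}(\operatorname{im}\tau)$ is the image of $A$ in $\mathcal M$, so it has real rank zero. Lift the projections $\tau(p_v)$, $v\in W$, one at a time, each to a projection $P_v$ in the corner of $C$ orthogonal to the previous lifts. For the last one take the complement of the others. Put $P_v=0$ and $S_v=0$ for $v\notin W$.

Fix $v\in W$, and let $n$ be the number of edges it emits. Choose a row $x=P_vx\widehat P_v$ over $\mathcal M$ lifting $\tau(\mathbf s_v)$. The element $\widehat P_v-x^*x$ lies in $\widehat P_vM_n(I)\widehat P_v$, which has an approximate unit of projections. So this algebra contains a projection $q$ such that $R=\widehat P_v-q$ satisfies $\|R-Rx^*xR\|<1$. Put
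$$S_v=xR\,(Rx^*xR)^{-1/2},$$
with the inverse taken in $RM_n(\mathcal M)R$. Then $S_v^*S_v=R\le\widehat P_v$, $P_vS_v=S_v$ and $\pi(S_v)=\tau(\mathbf s_v)$. ∎

**Lemma 3 (index zero implies trivial).** *If $\tau$ has type $(W,0)$, then $\tau=\pi\circ\rho$ for a unital homomorphism $\rho\colon C^*(E)\to\mathcal M$ that vanishes on $I_{E^0\setminus W}$.*

*Proof.* Take a lift whose indices are zero, and fix $v\in W$. The projection $S_vS_v^*\in\mathcal M$ is nonzero, so $S_vS_v^*IS_vS_v^*$ contains a nonzero projection $q$. Replace $S_v$ by $(1-q)S_v$. This enlarges the two defects by the equivalent projections $q$ and $S_v^*qS_v$.

The defects are now nonzero and have the same $K_0$-class, so they are equivalent. Choose a row $z_v$ over $I$ with
$$z_vz_v^*=P_v-S_vS_v^*,\qquad z_v^*z_v=\widehat P_v-S_v^*S_v.$$
Put $z_v=0$ for $v\notin W$. The projections $P_v$ and the rows $S_v+z_v$ satisfy (CK), so they define a unital homomorphism $\rho$ lifting $\tau$. It vanishes on $I_{E^0\setminus W}$ because $P_v=0$ for $v\notin W$. ∎

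**Lemma 4 (every type comes from a graph).** *Suppose that $I$ satisfies $(*)$. Let $W\subseteq E^0$ be nonempty with hereditary complement, and let $d\in K_0(I)^W$. Then there are a good graph $G$ and an extension*
$$0\to I\to C^*(G)\to C^*(E)\to0$$
*whose Busby map has type $(W,d)$.*

*Proof.* Apply Lemma 1 to $I$ with $u=0$. Let $F$ be the resulting graph, and let $g_w\in K_0(I)$ be the image of $[p_w]$. For $v\in W$ write
$$d_v=\sum_{w\in F^0}m_{vw}\,g_w\qquad\text{with all }m_{vw}\geq1.$$
Form $G$ from $E\sqcup F$ by adding $m_{vw}$ new edges from $v$ to $w$, for all $v\in W$ and $w\in F^0$. Put $J=I_{F^0}\subseteq C^*(G)$. By (G1), $C^*(G)/J=C^*(E)$ and $C^*(F)$ is a full corner of $J$. Thus $J$ is a Kirchberg algebra in the bootstrap class, and there is an isomorphism $K_*(J)\cong K_*(I)$ with $[p_w]\mapsto g_w$.

*The support.* Let $\lambda\colon C^*(G)\to\mathcal M(J)$ be the canonical map. If $v\in E^0\setminus W$, then no path leads from $v$ to $F^0$, so $\lambda(p_v)=0$ by (G1).

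If $v\in W$, choose a loop $e$ at $v$ and a new edge $f$ leaving $v$. The elements $t_k=s_e^ks_f\in J$ have norm one and satisfy $p_vt_k=t_k$. On the other hand, $s_\nu^*t_k=0$ whenever $r(\nu)\in F^0$ and $k>|\nu|$. By (G1), $at_k\to0$ for every $a\in J$. Hence $\lambda(p_v)\notin J$.

In particular $J$ is non-unital, hence stable. By the Kirchberg–Phillips theorem we may identify $J$ with $I$ so that $[p_w]=g_w$. We have just shown that the resulting Busby map has support $W$.

*The indices.* For $v\in E^0$ put $P_v=\lambda(p_v)$. Let $S_v$ be the row of the $\lambda(s_e)$, where $e$ runs over the edges of $E$ with source $v$. Form $\widehat P_v$ with respect to $E$. Then $S_v^*S_v=\widehat P_v$, and for $v\in W$
$$[P_v-S_vS_v^*]=\sum_{f\text{ new},\ s(f)=v}[s_fs_f^*]=\sum_wm_{vw}\,g_w=d_v.$$
This is a lift except that $\sum_vP_v=1-p$, where $p=\sum_{w\in F^0}p_w\in I$. To repair this, add $p$ to one $P_v$ with $v\in W$. Doing so adds orthogonal copies of $p$ to some of the defects. Since $[p]=u=0$, the indices are unchanged. ∎

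## 5. Proof of the theorem

**Sufficiency.** Suppose that $A$ satisfies conditions 1 and 2. It has finitely many ideals. We show by induction on their number that $A$ is the algebra of a good graph. The case $A=0$ is trivial.

Let $I$ be a minimal nonzero ideal of $A$. It is simple, so it is a Kirchberg algebra satisfying $(*)$. The quotient $A/I$ inherits conditions 1 and 2 and has fewer ideals. Hence $A/I\cong C^*(E)$ for a good graph $E$.

Suppose first that $I$ is unital. Then $A\cong A/I\oplus I$. Lemma 1 with $u=[1_I]$ and the Kirchberg–Phillips theorem give $I\cong C^*(F)$ with $F$ good. So $A\cong C^*(E\sqcup F)$.

Otherwise $I$ is stable. By Lemma 2, the Busby map $\tau\colon C^*(E)\to\mathcal Q$ of $A$ has some type $(W,d)$. Lemma 4 gives a good graph $G$ and an extension with middle term $C^*(G)$ whose Busby map $\tau'$ has the same type $(W,d)$. It also gives a Busby map $\sigma$ of type $(W,-d)$.

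By (1), we may regard $\tau$, $\tau'$ and $\sigma$ as unital injective maps on the separable nuclear algebra $B=C^*(E)/I_{E^0\setminus W}$. By (2) and Lemma 3, both $\sigma\oplus\tau'$ and $\tau\oplus\sigma$ are trivial as maps on $B$. Two applications of the absorption theorem give
$$\tau\ \sim\ \tau\oplus(\sigma\oplus\tau')\ \sim\ (\tau\oplus\sigma)\oplus\tau'\ \sim\ \tau'.$$
Composing with the quotient map $C^*(E)\to B$, we get $\tau\sim\tau'$ as maps on $C^*(E)$. Therefore $A\cong C^*(G)$, which completes the induction.

A good graph has no sinks or sources, so $A$ is a Cuntz–Krieger algebra. It is purely infinite by hypothesis.

**Necessity.** This direction is standard. Let $A=C^*(E)$ be a purely infinite Cuntz–Krieger algebra. By (G2) and (G3), condition 1 holds and $E$ satisfies (K).

By (G1), every subquotient has the form $I_{H'}/I_H$ with $H\subseteq H'$ hereditary and saturated. Applying (G1) to $E|_{E^0\setminus H}$ shows that this subquotient contains $C^*(E|_{H'\setminus H})$ as a full corner. The graph $E|_{H'\setminus H}$ has no sinks, because $H$ is saturated and $H'$ is hereditary. Its algebra satisfies $(*)$ by (G2). Since $(*)$ is invariant under Morita equivalence of separable algebras, condition 2 follows. ∎

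## References

[Ar] S. E. Arklint, *Do phantom Cuntz–Krieger algebras exist?*, arXiv:1210.6515.

[ABK1] S. E. Arklint, R. Bentmann, T. Katsura, *Reduction of filtered K-theory and a characterization of Cuntz–Krieger algebras*, J. K-Theory 14 (2014).

[ABK2] S. E. Arklint, R. Bentmann, T. Katsura, *The K-theoretical range of Cuntz–Krieger algebras*, J. Funct. Anal. 266 (2014); arXiv:1309.7162.

[ARR] S. E. Arklint, G. Restorff, E. Ruiz, *Classification of real rank zero, purely infinite C\*-algebras with at most four primitive ideals*, arXiv:1405.0672.

[AR] S. E. Arklint, E. Ruiz, *Corners of Cuntz–Krieger algebras*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1209.4336.

[BPRS] T. Bates, D. Pask, I. Raeburn, W. Szymański, *The C\*-algebras of row-finite graphs*, New York J. Math. 6 (2000), 307–324.

[Be1] R. Bentmann, *Kirchberg X-algebras with real rank zero and intermediate cancellation*, arXiv:1301.6652.

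[Be2] R. Bentmann, *Extensions of Cuntz–Krieger algebras*, arXiv:1511.09463.

[Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[BP] L. G. Brown, G. K. Pedersen, *C\*-algebras of real rank zero*, J. Funct. Anal. 99 (1991), 131–149.

[Cu1] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981), 181–197.

[Cu2] J. Cuntz, *A class of C\*-algebras and topological Markov chains II: reducible chains and the Ext-functor for C\*-algebras*, Invent. Math. 63 (1981), 25–40.

[CK] J. Cuntz, W. Krieger, *A class of C\*-algebras and topological Markov chains*, Invent. Math. 56 (1980), 251–268.

[EKTW] S. Eilers, T. Katsura, M. Tomforde, J. West, *The ranges of K-theoretic invariants for nonsimple graph algebras*, arXiv:1202.1989.

[EK] G. A. Elliott, D. Kucerovsky, *An abstract Voiculescu–Brown–Douglas–Fillmore absorption theorem*, Pacific J. Math. 198 (2001), 385–409.

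[Ga1] J. Gabe, *A note on nonunital absorbing extensions*, Pacific J. Math. 284 (2016), 383–393.

[Ga2] J. Gabe, *Classification of $\mathcal O_\infty$-stable C\*-algebras*, Mem. Amer. Math. Soc. 293 (2024); arXiv:1910.06504.

[HS] J. H. Hong, W. Szymański, *Purely infinite Cuntz–Krieger algebras of directed graphs*, Bull. London Math. Soc. 35 (2003), 689–696.

[Ki] E. Kirchberg, *Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren*, in: C\*-Algebras (Münster, 1999), Springer, 2000, 92–141.

[KR] E. Kirchberg, M. Rørdam, *Non-simple purely infinite C\*-algebras*, Amer. J. Math. 122 (2000), 637–666.

[Ph] N. C. Phillips, *A classification theorem for nuclear purely infinite simple C\*-algebras*, Doc. Math. 5 (2000), 49–114.

[Ra] I. Raeburn, *Graph Algebras*, CBMS Regional Conference Series in Mathematics 103, Amer. Math. Soc., 2005. (Edges there have the opposite orientation.)

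[Rø] M. Rørdam, *Classification of extensions of certain C\*-algebras by their six term exact sequences in K-theory*, Math. Ann. 308 (1997), 93–117.

[Zh] S. Zhang, *Certain C\*-algebras with real rank zero and their corona and multiplier algebras. Part I*, Pacific J. Math. 155 (1992), 169–197.
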